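# All-optical collection of ytterbium atoms into a single static layer near a solid immersion lens

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a static optical trap with exactly one layer near the flat face of a solid immersion lens. Mutually incoherent red-detuned beams, reflected with a closed-form distribution of grazing angles, form one well at a distance $\lambda/(2\sin\theta_{\max})$. We prove that it remains the only well under the Casimir-Polder force and gravity directed toward the lens. No flat trap of this kind without outer wells can be closer, and none with the same fringe amplitude can be more than 8% thinner. With the wavelength, angular range and intensity of the optical accordion of Miranda *et al.*, a $^{174}$Yb layer lies at 0.83 μm and is 105 nm thick, compared with 1.8 μm and 120 nm, and no compression stage is needed. Stronger 532 nm light gives a 26 nm layer at 0.31 μm whose basin of attraction extends to 120 μm. All results are analytical.

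## I. INTRODUCTION

A quantum gas microscope needs its atoms in one plane, and a solid immersion lens (SIL) needs that plane close to its surface [1]. Early methods relied on magnetic gradients [2,3], which are of little use for ground-state Yb. Miranda *et al.* [4] instead used an "optical accordion". They loaded one well of a reflected standing wave at a grazing angle of 0.75° and raised the angle to 6.2° in 140 ms. The final layer was 120 nm thick and 1.8 μm from the SIL, and it held 2000 of the initial $1.2\times10^4$ atoms.

Later work improved the confinement and the loading. A two-beam accordion reached trap frequencies above 10 kHz [5]. Single planes have been isolated in a beat-note lattice by emptying their neighbors [6], and matter-wave refocusing has brought about 95% of a $^{171}$Yb sample into one plane [7]. The first site of a reflected lattice has been placed 189 nm from a coated surface [8].

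All of these potentials have many wells, so a single layer has to be prepared by a timed sequence. A focused light sheet has one well, but it is much softer and its capture volume is small [7]. Shaped tweezers weaken the reflected fringes, but only for point-like traps [9]. Two-color evanescent traps have one well, but they need an additional blue-detuned wave [10].

In this paper we show that the reflection geometry of Ref. [4] can itself produce a single well, and we determine how close and how thin that well can be. Localizing light by incoherent superposition is the principle of the white-light trap [11] and of field synthesis in microscopy [12]. Our force profile and the bound on its distance come from an extremal problem of Logan, solved in higher dimensions by Yudin and Gorbachev [13,14]. To our knowledge, the trap, its collection properties and the bounds on its depth and thickness are new.

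## II. OPTICAL SETUP AND COLLECTION OF ATOMS

The flat face of the SIL, of index $n$, is the plane $z=0$, and the atoms are in the vacuum $z>0$. Consider an $s$-polarized plane wave at grazing angle $\theta$, which alone would give a light shift $-u<0$. Together with its reflection it gives the potential $-u(1+r^2)+2|r|u\cos\kappa z$, where

$$
\kappa=\frac{4\pi}{\lambda}\sin\theta,\qquad \frac1{|r|}=\left(t+\sqrt{1+t^2}\right)^2,\qquad t=\frac{\sin\theta}{\sqrt{n^2-1}} . \tag{1}
$$

Mutually incoherent beams add their potentials. Up to a constant, the potential and the force are

$$
V(z)=\int\cos\kappa z\,d\mu(\kappa),\qquad F(z)=-V'(z)=\int\kappa\sin\kappa z\,d\mu(\kappa). \tag{2}
$$

Here $d\mu=2|r|\,du$ is a positive measure on $0<\kappa\le K=(4\pi/\lambda)\sin\theta_{\max}$. We call $M=\int d\mu$ the fringe amplitude.

Equation (2) covers every $s$-polarized, red-detuned illumination from the vacuum side whose time-averaged intensity is uniform along the surface. Such an intensity equals its own in-plane average, from which the cross terms between different plane waves drop out. For $p$ polarization the fringe term is $-2ur_p\cos2\theta\cos\kappa z$, which has the same sign when $\tan\theta<1/n$. Below that angle, about 35°, every polarization is therefore covered.

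The first step is to choose the weights. We take

$$
d\mu=\frac MC\,(1-\cos\kappa d)\,\frac{d\kappa}{\kappa},\qquad d=\frac{2\pi}{K}=\frac{\lambda}{2\sin\theta_{\max}}, \tag{3}
$$

where $C=\mathrm{Cin}(2\pi)=2.4377$ and $\mathrm{Cin}(x)=\int_0^x(1-\cos s)\,ds/s$. We use

$$
(1-\cos\kappa d)\sin\kappa z=\sin\kappa z-\tfrac12\sin\kappa(z+d)-\tfrac12\sin\kappa(z-d)
$$

and $Kd=2\pi$. Equation (2) then gives

$$
F(z)=\frac{2M}{C}\,\frac{d^2\sin^2(\pi z/d)}{z\,(d^2-z^2)} . \tag{4}
$$

The force is positive for $0<z<d$ and is never positive beyond $d$. It points toward the plane $z=d$ from both sides, and all outer wells have disappeared. In the same way,

$$
V(z)=\frac MC\left[\tfrac12\mathrm{Cin}(Kz+2\pi)+\tfrac12\mathrm{Cin}(Kz-2\pi)-\mathrm{Cin}(Kz)\right]. \tag{5}
$$

At $z=d/4$, $d/2$, $d$ and $2d$, the ratio $V/M$ is $0.7644$, $0.2383$, $-0.3612$ and $-0.0563$. Expanding Eq. (4) about $d$ gives the trap frequency,

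$$
m\omega^2=V''(d)=\frac{K^2M}{4C}=0.1026\,K^2M . \tag{6}
$$

We define the thickness as $\ell=\sqrt{\hbar/m\omega}$, which reproduces the 120 nm of Ref. [4] at their frequency of 4.1 kHz.

Next we add gravity and the surface force, with the lens placed beneath the atoms. The total potential is $U=V+W$, where $W=mgz+W_{\rm CP}$. In Gaussian units, the zero-temperature Casimir-Polder potential is [15]

$$
W_{\rm CP}=-\frac{\hbar}{2\pi}\int_0^\infty\! d\xi\,\alpha(i\xi)\int_{\xi/c}^\infty\! dq\,e^{-2qz}\left[\Big(2q^2-\frac{\xi^2}{c^2}\Big)r_p-\frac{\xi^2}{c^2}r_s\right]. \tag{7}
$$

At imaginary frequency, $0\le r_p\le1$, $-1\le r_s\le0$ and $0<\alpha(i\xi)\le\alpha(0)$. The bracket therefore lies between $0$ and $2q^2$, and

$$
0\le -W_{\rm CP}\le \frac{C_4}{z^4},\qquad mg\le W'\le mg+\frac{4C_4}{z^5},\qquad C_4=\frac{3\hbar c\,\alpha(0)}{8\pi}. \tag{8}
$$

Moreover, $W'$ is a positive superposition of a constant and decaying exponentials, so $\ln W'$ is convex.

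**The total potential has exactly one well** whenever

$$
2.18\,M/d>mg+128\,C_4/d^5 . \tag{9}
$$

To prove this, note first that $U'=W'-F>0$ for $z\ge d$. On $0<z<d$, the product formula for the sine turns Eq. (4) into

$$
F\propto z\left(1-\frac{z^2}{d^2}\right)\prod_{j\ge2}\left(1-\frac{z^2}{j^2d^2}\right)^2 .
$$

Every factor is strictly log-concave, so $\ln(F/W')$ is strictly concave. It tends to $-\infty$ at both ends of the interval. It is positive at $d/2$, by Eqs. (8) and (9) and $F(d/2)=16M/(3Cd)$. It thus has exactly two zeros, which are a barrier top $z_b<d/2$ and a minimum $z_*$ between $d/2$ and $d$.

The barrier is the maximum of $U$ on $(0,z_*)$. Evaluating $U$ at $d/4$ and $d/2$ gives

$$
U(z_b)\ge E_b=\max\left\{0.764M-\frac{256C_4}{d^4},\ \ 0.238M-\frac{16C_4}{d^4}\right\}. \tag{10}
$$

For $z\ge d$ we have $V\le0$, and hence $U\le mgz$. A classical atom starting there, with kinetic energy plus $mgz$ below $E_b$, cannot reach the surface. Under viscous friction of any strength it converges to $z_*$, the only stationary point accessible to it. The basin of the layer therefore extends at least to the height $L=E_b/mg$.

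**The single layer is also the equilibrium state.** Consider a dilute classical gas on $z>z_b$ at a temperature $k_BT\le M$. The fraction of atoms beyond $2d$ obeys

$$
f_{\rm out}\le 2.7\,\frac{\sqrt{Mk_BT}}{mgd}\;e^{-0.304M/k_BT}. \tag{11}
$$

For the proof we compare two Boltzmann integrals. For $z\ge2d$,

$$
U\ge V(2d)+W(d)+mg(z-2d),
$$

so the outer integral is at most $(k_BT/mg)\,e^{-[V(2d)+W(d)]/k_BT}$. Since $V''\le\int\kappa^2d\mu=2m\omega^2$ everywhere, on $[d/2,d]$ we have

$$
U\le V(d)+W(d)+m\omega^2(z-d)^2 .
$$

With $m\omega^2d^2=\pi^2M/C$ and $\mathrm{erf}(1)>0.842$, the integral over this interval is at least $0.3708\,d\sqrt{k_BT/M}\,e^{-[V(d)+W(d)]/k_BT}$. The ratio of the two bounds gives Eq. (11).

A standing wave behaves quite differently. Neglecting the surface force, its first well holds the equilibrium fraction $1-e^{-2\pi mg/\kappa k_BT}$, however deep the lattice is.

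A finite set of beams suffices for a finite cloud. The beams could be separate tones of an acousto-optic deflector, a device already used for accordion lattices [16], with beat frequencies far above $\omega$. For $N$ beams, put $a=\pi/(N+2)$ and choose

$$
\kappa_j=\frac{2j+1}{2N+1}K,\qquad \mu_j\propto\frac{\sin ja\,\sin(j+1)a}{\kappa_j},\qquad j=1,\dots,N. \tag{12}
$$

Then $\kappa_j\mu_j\propto\cos a-\cos(2j+1)a$, which also vanishes at $j=0$ and $j=N+1$. Let $x=Kz/(2N+1)$ and

$$
\Phi(x)=\sum_{j=0}^{N+1}\sin(2j+1)x=\frac{\sin^2(N+2)x}{\sin x}.
$$

The force is

$$
F\propto\Phi(x)\cos a-\tfrac12\Phi(x+a)-\tfrac12\Phi(x-a)=\frac{\cos a\,\sin^2a\,\sin^2(N+2)x}{\sin x\,(\sin^2a-\sin^2x)} . \tag{13}
$$

The layer lies at $z_N=d\,(2N+1)/(2N+4)$. The force points toward it all the way out to $(N+1)z_N$, and the next well is at $(N+2)z_N$. On $0<x<a$, Eq. (13) is a product of positive powers of $\sin(x+ja)$ and is log-concave. The argument following Eq. (9) again allows at most one well of $U$ below $(N+1)z_N$. For example, 48 beams with $d=0.83$ μm clear the first 39 μm.

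The weights need not be exact. Relative errors of at most $\epsilon$ change $V$ by at most $\epsilon M$, so any outer barrier they create is at most $2\epsilon M$.

Table I gives values for $^{174}$Yb. We assume $n=1.45$ and use $mg=k_B\times0.205$ μK/μm. The polarizability $\alpha(0)\simeq140$ a.u. [17] gives $C_4<k_B\times5.9\times10^{-3}$ μK μm⁴. The apparatus of Ref. [4] spans ±14°, which becomes 0 to 28° when its axis is tilted by 14°.

The total incident light shift is $u_{\rm tot}=\int d\mu/(2|r|)$. We bound it using $1/|r|\le1+2t+2t^2+t^3$ and the first three moments of $\kappa/K$ under $\mu/M$, which are $1/C$, $1/(2C)$ and $[1/3-1/(2\pi^2)]/C$. This gives $u_{\rm tot}\le0.730M$ at 28° and $u_{\rm tot}\le1.011M$ at 60°.

**TABLE I.** The final accordion of Ref. [4] and three static traps from Eq. (3). In the first row, $M$ and $u_{\rm tot}$ are inferred from the reported frequency, and the basin is one lattice period. Distances and frequencies refer to the optical potential. Rows A to C satisfy Eq. (9).

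| | $\lambda$, $\theta_{\max}$ | $u_{\rm tot}/k_B$ (μK) | $M/k_B$ (μK) | Distance (μm) | $\omega/2\pi$ (kHz) | $\ell$ (nm) | Basin (μm) | Wells |
|---|---|---|---|---|---|---|---|---|
| Ref. [4] | 780 nm, 6.2° | 2.8 | 4.6 | 1.8 | 4.1 | 120 | 3.6 | many |
| A | 780 nm, 28° | 2.8 | 3.86 | 0.83 | 5.2 | 105 | 3.5 | one |
| B | 780 nm, 28° | 28 | 38.6 | 0.83 | 17 | 59 | 128 | one |
| C | 532 nm, 60° | 152 | 150 | 0.31 | 88 | 26 | 122 | one |

Row A is closer and thinner than the compressed accordion at the same incident intensity. Row C needs one fifth of the peak intensity of the 532 nm transport beam of Ref. [4]. To first order, $W$ displaces the minimum by $W'(d)/m\omega^2$, which is below 12 nm in A and below 2 nm in B and C. At 1 μK, Eq. (11) puts more than 99.9% of the atoms of trap B within $2d$ of the surface. The first well of the final accordion would hold about 52% in equilibrium.

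## III. LIMITS ON THE DISTANCE AND THICKNESS OF A SINGLE LAYER

We now compare Eq. (3) with all other choices of $\mu$. We call a nonzero illumination *single-layer*, with its layer at $z_0$, if $F\ge0$ on $(0,z_0)$ and $F\le0$ on $(z_0,\infty)$. The second condition is necessary if there is to be no outer well at any intensity. Every single-layer illumination satisfies

$$
z_0\ge d,\qquad -V(z_0)\le\frac M2,\qquad V''(z_0)\le\left(\frac1{4\pi}+\frac1{16}\right)K^2M=0.1421\,K^2M . \tag{14}
$$

**Distance.** We use Theorem 1.1 of Ref. [14], in dimension three and with no moment conditions. Let $f$ be a nonzero continuous positive-definite function on $\mathbb R^3$, with spectrum in the ball of radius $K$, and let $f\le0$ for $|\mathbf x|\ge z_0$. The theorem states that $Kz_0\ge2\pi$. Equality holds only for positive multiples of $\sin^2(K|\mathbf x|/2)/[|\mathbf x|^2(d^2-|\mathbf x|^2)]$.

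The function

$$
f(\mathbf x)=\frac{F(|\mathbf x|)}{|\mathbf x|}=\int\frac{\sin\kappa|\mathbf x|}{\kappa|\mathbf x|}\,\kappa^2d\mu \tag{15}
$$

is the Fourier transform of a positive mixture of spherical shells, so it meets these hypotheses. Hence $z_0\ge d$. Since $F$ determines $\mu$, Eq. (3) is the only illumination that attains this distance.

The bound is also the limit for large finite clouds. Suppose that $F\le0$ is required only on $[z_0,L]$, and let $L\to\infty$. Normalize $\kappa^2d\mu$ to unit mass and pass to a weakly convergent subsequence on $[0,K]$. The limit of Eq. (15) has $f(0)=1$ and meets the hypotheses, so $\liminf z_0\ge d$. The $N$-beam traps of Eq. (12) approach this value from below.

**Depth.** Beyond $z_0$ the potential is nondecreasing, and its long-range average is zero. Thus $v_l=-V(lz_0)\ge0$ for every integer $l\ge1$. For $0<\rho<1$, the Poisson kernel $1+2\sum_l\rho^l\cos l\varphi$ is positive. We integrate it against $\mu$ with $\varphi=\kappa z_0$ and let $\rho\to1$, obtaining

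$$
\sum_{l\ge1}v_l\le M/2 . \tag{16}
$$

This contains the depth bound.

**Thickness.** For every $\varepsilon>0$,

$$
\int_0^\infty zF(z)e^{-\varepsilon z}dz=\int\frac{2\varepsilon\kappa^2}{(\varepsilon^2+\kappa^2)^2}\,d\mu\ge0 .
$$

Since $F\le0$ beyond $z_0$, monotone convergence shows that $zF$ is integrable and that $Q=\int_{-\infty}^\infty zF\,dz\ge0$. Then $F$ is integrable too, so $\mu$ has no point masses. Because $F$ is odd, its integral vanishes.

For an integrable entire function of exponential type at most $K$, Poisson summation with spacing $d=2\pi/K$ reproduces the integral exactly, and the sum converges absolutely [18]. At the points $z_j=z_0+jd$, with $j\in\mathbb Z$, we therefore have

$$
\sum_jF(z_j)=0,\qquad \sum_j z_jF(z_j)=Q/d\ge0 . \tag{17}
$$

Now consider the identity

$$
\frac1{z-z_0}+\frac1{z_0}+\frac{z}{2z_0^2}=\frac{z(z+z_0)}{2z_0^2\,(z-z_0)} . \tag{18}
$$

On the whole real line $F$ has the sign of $z(z_0^2-z^2)$, so the product of $F$ with Eq. (18) is never positive. We sum this product over $j\ne0$. Using $F(z_0)=0$ and Eq. (17), we find

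$$
\sum_{j\ne0}\frac{F(z_j)}{j}\le-\frac{Q}{2z_0^2}\le0 . \tag{19}
$$

From Eq. (2), $F(z_j)-F(z_{-j})=2\int\kappa\cos\kappa z_0\,\sin(j\kappa d)\,d\mu$. The series $\sum_{j\ge1}\sin(jy)/j=(\pi-y)/2$ converges boundedly on $0<y<2\pi$. We may therefore sum under the integral, and Eq. (19) becomes

$$
\int\kappa(K-2\kappa)\cos\kappa z_0\,d\mu\le0 . \tag{20}
$$

Since $-\kappa^2=-\kappa(K-\kappa)+\kappa(K-2\kappa)$, it follows that

$$
V''(z_0)\le-\int\kappa(K-\kappa)\cos\kappa z_0\,d\mu\le\frac{K^2}{4}\int h(\kappa z_0)\,d\mu, \tag{21}
$$

where

$$
h(\varphi)=\max(-\cos\varphi,0)=\frac1\pi-\frac12\cos\varphi+\frac2\pi\sum_{l\ge1}\frac{(-1)^{l+1}}{4l^2-1}\cos2l\varphi .
$$

Every cosine coefficient of this absolutely convergent series is at least $-1/2$, and $\int\cos(l\kappa z_0)\,d\mu=-v_l\le0$. With Eq. (16),

$$
\int h(\kappa z_0)\,d\mu\le\frac M\pi+\frac12\sum_{l\ge1}v_l\le\left(\frac1\pi+\frac14\right)M .
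$$

This completes the proof of Eq. (14).

Comparison with Eq. (6) shows that no single-layer illumination, at any distance, has a thickness below $(0.1026/0.1421)^{1/4}=0.92$ times ours at the same $K$ and $M$.

One can instead fix the laser power falling on a given area of a perfect mirror, which is proportional to $\int\kappa\,d\mu$. Equation (20) gives $V''(z_0)\le(K/2)\int\kappa\,d\mu$, while our trap has $V''(d)=(K/4)\int\kappa\,d\mu$. At equal power, no single layer can thus be more than 16% thinner.

An ordinary standing wave at the largest angle has its first well at $d/2$, with $V''=K^2M$. Removing the outer wells therefore costs a factor of two in distance and at least 2.65 in trap frequency, and our trap pays 3.12. The extra intensity is needed only during loading. A single beam with $\kappa=K/2$ exerts a force proportional to $\sin(\pi z/d)$, which has the same sign as Eq. (4) on $(0,2d)$. The loaded layer can be handed over to that beam by changing intensities alone, with the optical minimum fixed at $d$.

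## IV. CONCLUSIONS

We have derived a static, single-color reflection trap that has exactly one layer. Damped atoms below the barrier energy converge to this layer, and it holds nearly all atoms in thermal equilibrium. Among flat red-detuned reflection traps without outer wells, its distance is optimal and its thickness is within 8% of optimal. With the wavelength, angular range and intensity of Ref. [4], it halves the distance to the lens and gives a thinner layer without moving optics. The scheme requires only a positive scalar polarizability.

The trap has not been realized, and our results assume plane waves and a smooth surface. If the atoms hang below the lens, as in Ref. [4], another beam must overcompensate gravity, and outer wells are excluded where it does so. Evanescent waves, blue-detuned light and phase-shifting coatings lie outside the bounds of Sec. III. We make no prediction of the condensate number, which depends on the cooling method and on the in-plane density.
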